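\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\etal}{{\it et al.}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Effective diffusivity in square, triangular and honeycomb lattices of hard disks, from the dilute limit to contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the late time diffusion constant of a Brownian particle among reflecting disks placed on a square, triangular or honeycomb lattice. We show that it is an explicit function of a single conformal modulus. This modulus is given by two series, and at every volume fraction one of them converges at least as fast as $256^{-N}$. Their first terms give closed formulas with a proven relative error below $5\times10^{-6}$, from infinite dilution up to contact. Near contact the error is exponentially small, and we obtain all the power law corrections to Keller's formula. In particular, the constant correction to the inverse conductivity is $-1-4\ln2/\pi$ for the square lattice, $-3-8\sqrt3\ln2/\pi$ for the triangular lattice and $-1/3$ for the honeycomb lattice.
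\end{abstract}

\maketitle

\section{Introduction}

A Brownian tracer in a porous solid, a colloidal crystal or a crowded cell has to find its way around impenetrable obstacles. Its late time motion is usually still diffusive, with a diffusivity $D_e$ smaller than the microscopic value $D_0$ \cite{brenner,burada}. There are few geometries for which $D_e$ is known analytically, with controlled accuracy, at all obstacle densities.

The usual benchmark is a periodic array of reflecting disks. We treat the honeycomb, square and triangular (or hexagonal) arrays, in which each disk has $p=3$, $4$ and $6$ nearest neighbors, respectively. If $R$ is the radius of the disks and $L$ the distance between neighboring centers, we set
\begin{equation}
\nu=\frac1p,\qquad \alpha=\frac{\pi}{p},\qquad \lambda=\frac{2R}{L}=\frac{1}{\cosh\ell}.
\end{equation}
The volume fraction is $\varphi=\varphi_c\lambda^2$, where $\varphi_c=\alpha\cot\alpha$ is its value at contact, and $\tanh\ell=\sqrt{1-\varphi/\varphi_c}$. The quantity
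\begin{equation}
\sigma=(1-\varphi)\,D_e/D_0
\end{equation}
is the effective conductivity of a sheet of unit conductivity with insulating disks. By duality, $1/\sigma$ is the effective conductivity for perfectly conducting disks \cite{keller64}.

In the dilute regime, Maxwell's formula $D_e/D_0\simeq1/(1+\varphi)$ was corrected by Rayleigh \cite{rayleigh} and by many later authors \cite{perrins,godin}. The complete power series in $\varphi$ was given by Mityushev (see the review in Ref.~\cite{andrianov}), but its convergence slows down without limit as $\varphi\to\varphi_c$. In that limit one has Keller's law \cite{keller63,berlyand,farah}
\begin{equation}
\frac1\sigma\simeq\frac{\pi\cot\alpha}{\ell}. \label{Keller}
\end{equation}
To our knowledge, even the constant correction to Eq.~(\ref{Keller}) has only been estimated. This was done for the square lattice by McPhedran, Poladian and Milton \cite{mpm}. For the triangular lattice, Gluzman \etal\ \cite{gluzman15} obtained the estimate $-6.229$ by resumming a long series. Interpolation formulas for all $\varphi$ have been built on such estimates \cite{gluzman14,gluzman15}. They agree well with numerical data (to $0.042\%$ in Ref.~\cite{gluzman15}), but come without error bounds.

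Closest to the present work is the study of the square lattice by Mangeat, Gu\'erin and Dean \cite{mgd}. They derived the dilute series from a periodic Green's function, and improved the Fick-Jacobs treatment of Dagdug \etal\ \cite{dagdug} to obtain a closed formula accurate to $1\%$ for $\varphi\gtrsim0.68$. They left the other lattices as an open problem.

In this paper we first show that, on all three lattices, $D_e$ is an explicit function of the conformal modulus $m$ of one curvilinear quadrilateral [Eqs.~(\ref{SigmaRho}) and (\ref{Rho})]. We then express $m$ by two convergent series, adapted to the dilute and to the crowded regime, with explicit bounds on all their coefficients. Two terms of the appropriate series give $D_e$ with a relative error below $5\times10^{-6}$ \textit{at every volume fraction}, and each further term divides the bound by $256$ [Eq.~(\ref{Uniform})].

Our second contribution is the behavior near contact to all orders. For the square lattice it reads
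\begin{equation}
\frac1\sigma=\frac{2}{\ell}\arg\frac{\Gamma(1/4+i\ell/\pi)}{\Gamma(i\ell/\pi)}+\frac{2\ln2}{\pi}+\Or\big(e^{-\pi^2/\ell}\big). \label{IntroSquare}
\end{equation}
This formula contains every power law correction to Eq.~(\ref{Keller}), and we also compute the leading exponentially small term. For the triangular lattice the constant correction turns out to be $-6.0572\ldots$, rather than $-6.229$.

The tools are classical. We use Schwarz reflection and the mapping of circular-arc polygons \cite{neharibook}, hypergeometric formulas for the moduli of quadrilaterals \cite{heikkala}, and the Grunsky-type inequalities of Nehari and of Schiffer and Tammi \cite{nehari53,schiffer}. Expanding a degenerating quadrilateral around a hypergeometric problem is also a familiar step in the theory of accessory parameters \cite{litvinov,anselmo}. Section \ref{SecFormalism} reduces the diffusion problem to the calculation of $m$. Sections \ref{SecDilute} and \ref{SecContact} treat the dilute and crowded regimes, and two derivations are given in the appendices. Special functions follow the conventions of Ref.~\cite{dlmf}. All decimal values derived here are evaluations of explicit expressions; no simulation is used.

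\section{Dispersion in a regular array of disks: reduction to a conformal modulus}
\label{SecFormalism}

We choose $L=2$, so that the disks have radius $\lambda<1$, and write $z=x+iy$. The effective diffusivity is given by the standard cell problem \cite{brenner,mgd}
\begin{equation}
\frac{D_e}{D_0}=1-\frac1\Omega\int_{\partial\Omega}dS\,n_xf .
\end{equation}
Here $\Omega$ is the accessible area in one period, $\partial\Omega$ is the boundary of the disks in that period, and $\mathbf n$ is the normal pointing into them. The function $f$ is periodic, is harmonic outside the disks, and satisfies $\partial_nf=n_x$. By Green's identity, $D_e/D_0$ is the mean of $|\nabla V_1|^2$ over the accessible area, where $V_1=x-f$. Let $V_2$ be the analogous function for the direction $y$, and let $V=V_1+iV_2$. Since the three arrays are macroscopically isotropic,
\begin{equation}
\sigma=\tfrac12\,\overline{|\nabla V|^2}, \label{Energy}
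\end{equation}
where the bar is the average over the plane, the disks contributing zero. Up to a constant, $V$ is the unique harmonic function with $\partial_nV=0$ on the disks and $V-z$ periodic.

Consider the triangle with vertices $O=0$, $B=1$ and $C=1+i\tan\alpha$. For $p=3,4,6$, successive reflections in its sides tile the plane, and the images of $O$ are the centers of the disks. The accessible part of the triangle is a quadrilateral $\W=ABCE$, with $A=\lambda$ and $E=\lambda e^{i\alpha}$. Its side $EA$ is a circular arc, and $AB$ is half of the gap between two disks. We define its \textit{modulus} $m$ by mapping $\W$ conformally onto a rectangle in which $AB$ has length $1$ and $EA$ has length $m$.

The inversion $z^*=\lambda^2/\bar z$ fixes the arc $EA$. Gluing $\W$ to its image gives a quadrilateral $BCC^*B^*$, which is conformally a rectangle with sides $m$ and $2$. It can thus be mapped onto the upper half $v$-plane, with $B,C,C^*,B^*$ going to $-1/\kappa,-1,1,1/\kappa$, where
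\begin{equation}
\kappa=\theta_2^2(q)/\theta_3^2(q),\qquad q=e^{-\pi m}, \label{Kappa}
\end{equation}
and $\theta_j(q)$ are Jacobi's theta constants. We next apply the Schwarz-Christoffel map whose derivative is proportional to
\begin{equation}
(v+1)^{-1/2-\nu}(v-1)^{-1/2+\nu}(1-\kappa^2v^2)^{-1/2}. \label{SC}
\end{equation}
The image has angles $\pi/2$, $\pi/2-\alpha$, $\pi/2+\alpha$, $\pi/2$. After a similarity, we have therefore obtained a conformal map $\Phi$ from $BCC^*B^*$ onto the trapezoid
\begin{equation}
\rho<\re\Phi<1,\qquad 0<\arg\Phi<\alpha,
\end{equation}
for some $\rho\in(0,1)$. The side $BC$ goes to $\re\Phi=1$, and $B^*C^*$ goes to $\re\Phi=\rho$.

The solution of the cell problem in $\W$ is then
\begin{equation}
V(z)=\frac{\Phi(z)+\Phi(z^*)}{1+\rho}. \label{Vsol}
\end{equation}
Indeed, $V$ is harmonic, and it is invariant under the inversion, so that $\partial_nV=0$ on the arc. On each straight side of $\W$, both $\Phi(z)$ and $\Phi(z^*)$, seen as vectors, have a constant component normal to that side. This gives
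\begin{equation}
\im V=0\ \text{ on } AB,\qquad \re V=1\ \text{ on } BC,\qquad \im(e^{-i\alpha}V)=0\ \text{ on } CE. \label{Constraints}
\end{equation}
By the Cauchy-Riemann equations, the tangential component of $V$ has zero normal derivative on these sides. Hence the rule $V(gz)=g(V(z))$, for $g$ in the group generated by the three reflections, extends $V$ harmonically to the whole accessible region. (The vertices are removable singularities, since $V$ is bounded there.) This group contains the translations of the lattice, so $V-z$ is periodic, as required.

The two terms of Eq.~(\ref{Vsol}) are holomorphic and antiholomorphic, and $|\nabla V|^2=2|\partial_zV|^2+2|\partial_{\bar z}V|^2$. The integral of $|\nabla V|^2$ over $\W$ is thus $2/(1+\rho)^2$ times the area $\frac12(1-\rho^2)\tan\alpha$ of the trapezoid. As the triangle has area $\frac12\tan\alpha$, Eq.~(\ref{Energy}) becomes
\begin{equation}
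\sigma=(1-\varphi)\frac{D_e}{D_0}=\frac{1-\rho}{1+\rho}. \label{SigmaRho}
\end{equation}
The number $\rho$ is the ratio of the parallel sides of the trapezoid. By Eq.~(\ref{SC}), $\rho=I_-/I_+$, with
\begin{equation}
I_\pm=\int_1^{1/\kappa}\left(\frac{v+1}{v-1}\right)^{\pm\nu}\frac{dv}{\sqrt{(v^2-1)(1-\kappa^2v^2)}}
=\frac{1}{\sqrt{1-\kappa^2}}\int_{\xi_0}^\infty\frac{e^{\pm\nu\xi}\,d\xi}{\sqrt{2\cosh\xi-2\cosh\xi_0}},
\end{equation}
where we have put $v=\coth(\xi/2)$ and $\kappa=\tanh(\xi_0/2)$. The last integral is the Legendre function $Q_{\mp\nu-1/2}(\cosh\xi_0)$, so that
\begin{equation}
\rho=\frac{Q_{\nu-1/2}(X)}{Q_{-\nu-1/2}(X)},\qquad X=\cosh\xi_0=\frac{1+\kappa^2}{1-\kappa^2}. \label{Rho}
\end{equation}
Equations (\ref{Kappa}), (\ref{SigmaRho}) and (\ref{Rho}) define an explicit function $\sigma(m)$. They hold without approximation for all $0<\varphi<\varphi_c$.

An error in $m$ is never amplified by these formulas. The function (\ref{Vsol}) minimizes $\int_\W|\nabla V|^2$ under the constraints (\ref{Constraints}), because it satisfies the corresponding natural boundary conditions. Transport this problem to the rectangle, and then stretch the rectangle to a unit square. The constraints no longer depend on $m$, and the energy becomes $\int(m^{-1}|\partial_1V|^2+m|\partial_2V|^2)$. Comparing the minima for any two values $m$ and $m'$ gives
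\begin{equation}
\left|\ln\frac{\sigma(m')}{\sigma(m)}\right|\le\left|\ln\frac{m'}{m}\right|. \label{Stability}
\end{equation}

It remains to compute $m$. In both regimes this will reduce to the following problem. Let
\begin{equation}
t=F(\omega)=\omega\exp\Big(\sum_{n\ge1}c_n\omega^n\Big) \label{DefF}
\end{equation}
be analytic and one-to-one for $|\omega|<r$, with real $c_n$ and $|F|<1$. For $0<h<r$, the ring between the curve $F(|\omega|=h)$ and the unit circle is conformally equivalent to an annulus, whose radii have a ratio that we call $e^\mu>1$. We prove in Appendix \ref{AppRing} that
\begin{equation}
\mu=\ln\frac1h-\sum_{N\ge1}\mu_Nh^{2N},\qquad \mu_1=c_1^2,\qquad |\mu_N|\le\frac{2\ln(1/r)}{r^{2N}}, \label{Ring}
\end{equation}
where each $\mu_N$ is a polynomial in the $c_n$, given by Eq.~(\ref{MuN}).

Let $\epsilon=h/r$, and truncate the series after the term in $h^{2N}$. The error in $\mu$ is at most $2\ln(1/r)\,\epsilon^{2N+2}/(1-\epsilon^2)$. If $\epsilon^2\le1/3$, Eq.~(\ref{Ring}) also shows that $\mu$ and all its truncations are at least $\ln(1/\epsilon)$. We shall have either $\mu=\pi/m$ or $\mu=\pi m$. By Eq.~(\ref{Stability}), the diffusivity $D_e^{(N)}$ computed from the truncated series then satisfies
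\begin{equation}
\left|\ln\frac{D_e^{(N)}}{D_e}\right|\le\frac{2\ln(1/r)}{\ln(1/\epsilon)}\;\frac{\epsilon^{2N+2}}{1-\epsilon^2}\qquad(\epsilon^2\le1/3). \label{ErrorBound}
\end{equation}

\section{Convergent expansion of the effective diffusivity in the dilute regime}
\label{SecDilute}

The Voronoi cell of a disk is a regular $p$-gon of inradius $1$. It is the image of $|\zeta|<1$ under
\begin{equation}
z=r_c\int_0^\zeta\frac{d\zeta'}{(1+\zeta'^p)^{2\nu}},\qquad r_c=\frac{4^\nu\,\Gamma(1/2+\nu)}{\sqrt\pi\,\Gamma(1+\nu)},
\end{equation}
where $r_c$ is fixed by the position of the vertex, $|C|=1/\cos\alpha$. In the variables $t=\zeta^p$ and $\omega=(z/r_c)^p$ this map reads
\begin{equation}
\omega=t\,\big[{}_2F_1(\nu,2\nu;1+\nu;-t)\big]^p=t-\frac{2t^2}{p+1}+\ldots \label{OmegaDilute}
\end{equation}
The disk $|z|<1$ lies inside the cell, so the inverse function $t=F(\omega)$ is of the type (\ref{DefF}), with
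\begin{equation}
r=r_c^{-p},\qquad h=(\lambda/r_c)^p,\qquad \epsilon=\lambda^p,\qquad c_1=\frac{2}{p+1}. \label{DiluteData}
\end{equation}
The image of $\W$ is one half of the ring, and the arc $EA$ goes to its inner boundary. Therefore $\mu=\pi/m$, and Eq.~(\ref{Ring}) gives
\begin{equation}
\frac{\pi}{m}=p\ln\frac{r_c}{\lambda}-\frac{4}{(p+1)^2}\left(\frac{\lambda}{r_c}\right)^{2p}-\sum_{N\ge2}\mu_Nh^{2N}. \label{mDilute}
\end{equation}
The first term is the classical shape factor of a polygon with a small central hole \cite{laura}.

We can check this against known results. We use
\begin{equation}
Q_n(\cosh\xi_0)=\frac{\sqrt\pi\,\Gamma(n+1)}{\Gamma(n+3/2)}\,e^{-(n+1)\xi_0}\,{}_2F_1\big(\tfrac12,n+1;n+\tfrac32;e^{-2\xi_0}\big),
\end{equation}
together with Landen's transformation, which gives $e^{-2\xi_0}=16\tilde q^2[1-8\tilde q^2+\Or(\tilde q^4)]$ for $\tilde q=e^{-\pi/m}$. Equations (\ref{Rho}) and (\ref{mDilute}) then yield
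\begin{equation}
\rho=\varphi_cr_c^2\,\tilde q^{2\nu}\left[1+\frac{8\nu^3\tilde q^2}{1-\nu^2}+\Or(\tilde q^4)\right]
=\varphi\left[1+\frac{16\,h^2}{(p+1)^2(p-1)}+\Or(h^4)\right],
\end{equation}
and hence
\begin{equation}
\frac{D_e}{D_0}=\frac1{1+\varphi}-\frac{32\,\varphi^{p+1}}{(p+1)^2(p-1)(\varphi_cr_c^2)^p}+\Or(\varphi^{p+2}).
\end{equation}
The coefficient of $-\varphi^{p+1}$ is $0.611656$ for $p=4$ and $0.150844$ for $p=6$, in agreement with Refs.~\cite{perrins,mgd,gluzman15}.

\section{The regime of nearly touching obstacles}
\label{SecContact}

When $\lambda\to1$ the side $AB$ shrinks to a point, and the series (\ref{mDilute}) ceases to be useful. We instead use bipolar coordinates to straighten the two long sides $EA$ and $CB$, and we prolong them to infinity beyond $AB$. The resulting domain has only two finite corners, $E$ and $C$, so it can be mapped by hypergeometric functions. This is done in Appendix \ref{AppContact}. With $s=\ell/\pi$, the outcome is that $\mu=\pi m$ is given by Eq.~(\ref{Ring}), where $F$ is now the inverse of
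\begin{equation}
\omega=t\left(\frac{H_-}{H_+}\right)^{1/(is)},\qquad H_\pm={}_2F_1\Big(\nu,1-\nu;1\mp is;\frac{t}{1+t}\Big). \label{OmegaContact}
\end{equation}
The parameters are
\begin{align}
h&=e^{-2\Theta/s}, & \Theta&=\arg\frac{\Gamma(\nu+is)}{\Gamma(is)}, \label{hContact}\\
\epsilon&=e^{-\chi/s}, & \chi&=2\arctan\left(\tan\frac\alpha2\,\coth\frac\ell2\right), \label{EpsContact}
\end{align}
where $\Theta$ is continuous in $s$ and tends to $\pi/2$ as $s\to0$. Moreover, for all $\lambda$,
\begin{equation}
\ln\frac1r\le\Lambda_p\equiv\pi\cot\frac\alpha2+2\psi(\nu)+2\gamma, \label{rContact}
\end{equation}
where $\psi$ is the digamma function and $\gamma$ is Euler's constant. Expanding Eq.~(\ref{OmegaContact}) gives $c_1=2\nu(1-\nu)/(1+s^2)$, so that
\begin{equation}
\pi m=\frac{2\Theta}{s}-\left[\frac{2\nu(1-\nu)}{1+s^2}\right]^2e^{-4\Theta/s}-\sum_{N\ge2}\mu_Nh^{2N}. \label{mContact}
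\end{equation}
This series, which converges for every $0<\lambda<1$, is the central result of the paper.

\begin{table}
\caption{Constants for the three lattices. The columns $p\ln r_c$ and $\Lambda_p$ bound $\ln(1/r)$ in the dilute and crowded series. The crossover fraction is $\varphi_*=16^{-2/p}\varphi_c$, and $\mathcal C_p$ is the constant correction to Keller's law.\label{Table}}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
Lattice & $p$ & $\varphi_c$ & $\varphi_*$ & $p\ln r_c$ & $\Lambda_p$ & $\mathcal C_p$\\
\hline
Honeycomb & 3 & 0.6046 & 0.095 & 0.372 & 0.332 & $-1/3$\\
Square & 4 & 0.7854 & 0.196 & 0.303 & 0.284 & $-1-4\ln2/\pi\simeq-1.8825$\\
Triangular & 6 & 0.9069 & 0.360 & 0.221 & 0.215 & $-3-8\sqrt3\ln2/\pi\simeq-6.0572$
\end{tabular}
\end{ruledtabular}
\end{table}

We now combine the two series. We use Eq.~(\ref{mDilute}) when $\lambda^p\le1/16$, that is $\varphi\le\varphi_*$ (Table \ref{Table}), and Eq.~(\ref{mContact}) otherwise. In the first case $\epsilon\le1/16$ by Eq.~(\ref{DiluteData}). In the second case, note that $\chi/s$ increases with $\lambda$, since $\chi$ increases and $s$ decreases. At $\lambda=0.39$, $0.5$ and $0.6$, for $p=3$, $4$ and $6$ respectively, $\chi/s$ exceeds $2.82$, $2.96$ and $2.81$. These values of $\lambda$ are at most $16^{-1/p}$, and $\ln16<2.78$, so again $\epsilon\le1/16$. In all cases $\ln(1/r)<0.38$. Equation (\ref{ErrorBound}) therefore gives, for the three lattices and all $N\ge0$,
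\begin{equation}
\left|\ln\frac{D_e^{(N)}}{D_e}\right|\le\frac{0.28}{256^{\,N+1}}\qquad\text{for all }0<\varphi<\varphi_c. \label{Uniform}
\end{equation}
For $N=1$ one keeps only the two terms written out in Eq.~(\ref{mDilute}) or (\ref{mContact}), and inserts $m$ into Eqs.~(\ref{Kappa}), (\ref{SigmaRho}) and (\ref{Rho}). The relative error of this closed formula is below $5\times10^{-6}$.

The error is far smaller away from $\varphi_*$. On the square lattice at $\varphi=0.68$, where the formula of Ref.~\cite{mgd} is accurate to $1\%$, one has $\chi/s>18.6$, and the bound (\ref{ErrorBound}) with $N=1$ is below $10^{-33}$. As an independent check, on the triangular lattice at $\varphi=0.4$ the crowded formula gives $1/\sigma=2.33402$, which is also the sum of the low density series printed in Ref.~\cite{gluzman15}.

Finally, we extract the behavior at contact. Let $n=\nu-1/2$. The connection formula $Q_{-n-1}=Q_n+\pi\tan\alpha\,P_n$ turns Eqs.~(\ref{SigmaRho}) and (\ref{Rho}) into
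\begin{equation}
\frac1\sigma=1+\frac{2\cot\alpha}{\pi}\,\frac{Q_n(X)}{P_n(X)}.
\end{equation}
Write $X=1+2\delta$, so that $\delta=\kappa^2/(1-\kappa^2)=16q[1+8q+\Or(q^2)]$. The Wronskian of the Legendre functions gives
\begin{equation}
\frac{d}{d\delta}\,\frac{2Q_n}{P_n}=-\frac{1}{\delta(1+\delta)P_n^2},\qquad P_n=1+\big(\nu^2-\tfrac14\big)\delta+\Or(\delta^2).
\end{equation}
The integration constant is fixed by $2Q_n=-\ln\delta-2\gamma-2\psi(n+1)+o(1)$ as $\delta\to0$, and we find
\begin{equation}
\frac{2Q_n}{P_n}=\pi m-4\ln2-2\gamma-2\psi\big(\tfrac12+\nu\big)+32\nu^2q+\Or(q^2).
\end{equation}
By Eqs.~(\ref{Ring}) and (\ref{rContact}), $\pi m=2\Theta/s+\Or(h^2)$ uniformly as $\ell\to0$, and so $q=h+\Or(h^3)$. It follows that
\begin{equation}
\frac1\sigma=1+2\cot\alpha\left[\frac{\Theta}{\ell}-\frac{2\ln2+\gamma+\psi(1/2+\nu)}{\pi}\right]+\frac{32\cot\alpha}{\pi p^2}\,h+\Or(h^2), \label{AllOrders}
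\end{equation}
which contains Eq.~(\ref{IntroSquare}). Since $\Theta=\pi/2+\im[\ln\Gamma(\nu+is)-\ln\Gamma(1+is)]$, the Taylor series of $\ln\Gamma$ gives, for $\ell<\alpha$,
\begin{align}
\frac1\sigma={}&\frac{\pi\cot\alpha}{\ell}+\mathcal C_p+\frac{2\cot\alpha}{\pi}\sum_{j\ge1}(-1)^{j+1}\,\frac{\zeta(2j+1,\nu)-\zeta(2j+1)}{2j+1}\left(\frac\ell\pi\right)^{2j}\nonumber\\
&+\frac{32\cot\alpha}{\pi p^2}\,h+\Or(h^2). \label{Series}
\end{align}
Here $\zeta(\cdot,\nu)$ is the Hurwitz zeta function, $h=\exp[-\pi^2/\ell-2\psi(\nu)-2\gamma+\Or(\ell^2)]$, and
\begin{equation}
\mathcal C_p=1+\frac{2\cot\alpha}{\pi}\left[\psi(\nu)-\psi\big(\tfrac12+\nu\big)-2\ln2\right].
\end{equation}
The values in Table \ref{Table} follow from Gauss's digamma theorem. The constant is the same if one expands in $\sqrt{\varphi_c-\varphi}$, because $\ell$ is an odd function of this variable. For the square lattice, for example,
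\begin{equation}
\frac{D_0}{(1-\varphi)D_e}=\frac{\pi}{\ell}-1-\frac{4\ln2}{\pi}+\left(\frac23+\frac{18\,\zeta(3)}{\pi^3}\right)\ell^2+\Or(\ell^4). \label{SquareSeries}
\end{equation}

The power series in Eq.~(\ref{Series}) converges, but its sum is \textit{not} $1/\sigma$: it misses the nonzero term of order $e^{-\pi^2/\ell}$. Thus no convergent series in powers of $\sqrt{\varphi_c-\varphi}$ represents $D_e$ near contact. In particular, the algebraic singularity built into the interpolation formulas of Ref.~\cite{gluzman15} can only be approximate.

Equation (\ref{SquareSeries}) also allows the Fick-Jacobs approximations to be tested analytically. Expanding the basic formula of Ref.~\cite{dagdug} in $\ell$ gives the constant $-1-\pi/2\simeq-2.571$. The improved formula of Ref.~\cite{mgd} gives
\begin{equation}
-1-\frac{\sqrt2\,\pi-\ln(2+\sqrt3)}{2\sqrt3}\simeq-1.902 .
\end{equation}
Neither equals $\mathcal C_4\simeq-1.883$, so both formulas are exact only at leading order. The second constant is however very close to the true one, which accounts for the accuracy observed near contact in Ref.~\cite{mgd}.

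\section{Conclusion}

We have reduced the effective diffusivity of the three regular arrays of reflecting disks to one conformal modulus. The reduction rests on a map of the doubled elementary cell onto a trapezoid, whose ratio of parallel sides replaces the volume fraction in Maxwell's conductivity formula. The modulus is given by two series with explicit and bounded coefficients, which together converge geometrically at a rate independent of the volume fraction.

Near contact, the inverse conductivity is given by the phase of a ratio of Gamma functions, up to a constant and to exponentially small terms. This determines all the power law corrections to Keller's formula. By duality, the same results apply to arrays of perfectly conducting cylinders.

The method needs a triangular fundamental domain bounded by mirror lines, and a conformally invariant boundary condition on the disks. It does not cover rectangular or random arrays, disks of finite conductivity, or spheres. Rectangular arrays lead to a pentagon instead of a quadrilateral, and seem the most accessible of these cases.

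\appendix

\section{Calculation of the ring modulus at all orders}
\label{AppRing}

Here we prove Eq.~(\ref{Ring}). For a smooth real charge distribution $\varrho$ on the curve $F(|\omega|=h)$, consider its energy in the grounded unit disk,
\begin{equation}
I[\varrho]=\iint\ln\left|\frac{1-t\bar t'}{t-t'}\right|d\varrho(t)\,d\varrho(t').
\end{equation}
This is $1/(2\pi)$ times the Dirichlet integral of the potential, so $I\ge0$. The equilibrium distribution $\varrho_0$ of unit charge is smooth and symmetric about the real axis, and its potential equals $\mu$ on the curve. Any $\varrho$ of unit charge therefore has $I[\varrho]=\mu+I[\varrho-\varrho_0]$. Thus $\mu$ is the minimum of $I$ over symmetric distributions of unit charge.

Since $F$ is one-to-one and $|F|<1$, the expansions
\begin{equation}
\ln\frac{F(\omega)-F(\omega')}{\omega-\omega'}=\sum_{j,k\ge0}g_{jk}\,\omega^j\omega'^k,\qquad
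-\ln[1-F(\omega)F(\omega')]=\sum_{j,k\ge1}\tilde g_{jk}\,\omega^j\omega'^k
\end{equation}
converge for $|\omega|,|\omega'|<r$. Their coefficients are real, with $g_{00}=0$ and $g_{n0}=g_{0n}=c_n$. For indices $\ge1$ we define
\begin{equation}
b_n=\sqrt n\,c_nr^n,\qquad G_{jk}=\sqrt{jk}\,g_{jk}r^{j+k},\qquad \tilde G_{jk}=\sqrt{jk}\,\tilde g_{jk}r^{j+k},
\end{equation}
together with $M=G+\tilde G$ and $\Delta=\mathrm{diag}(\epsilon^n)$. The matrix $\tilde G$ is positive semidefinite, because its generating function is $\sum_nF(\omega)^nF(\omega')^n/n$.

Put $\omega=he^{i\theta}$, so that $-\ln|\omega-\omega'|=\ln(1/h)+\sum_n\cos[n(\theta-\theta')]/n$. For the even distribution $d\varrho=[x_0+2\sum_{n\ge1}\sqrt n\,x_n\cos n\theta]\,d\theta/2\pi$, with $\mathbf x=(x_1,x_2,\ldots)$, we obtain
\begin{equation}
I=x_0^2\ln\frac1h-2x_0\,\mathbf b^T\Delta\mathbf x+\mathbf x^T(1-\Delta M\Delta)\mathbf x. \label{Even}
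\end{equation}
For the odd distribution $d\varrho=2\sum_{n\ge1}\sqrt n\,x_n\sin n\theta\,d\theta/2\pi$ we obtain
\begin{equation}
I=\mathbf x^T[1+\Delta(G-\tilde G)\Delta]\mathbf x. \label{Odd}
\end{equation}
Both expressions are nonnegative for every $h<r$. We take $\mathbf x$ with finitely many nonzero components and let $h\to r$. Equation (\ref{Even}) with $x_0=0$ gives $M\le1$. Equation (\ref{Odd}) gives $M\ge G-\tilde G\ge-1$. We then use Eq.~(\ref{Even}) with $x_0=1$, and with $\mathbf x$ any finite truncation of $\mathbf b/2$. Since $1-M\le2$, we conclude that
\begin{equation}
\|M\|\le1,\qquad |\mathbf b|^2\le2\ln(1/r). \label{Grunsky}
\end{equation}
These are forms of the inequalities for bounded univalent functions of Refs.~\cite{nehari53,schiffer}.

For $h<r$ we have $\|\Delta M\Delta\|\le\epsilon^2<1$, and minimizing Eq.~(\ref{Even}) at $x_0=1$ gives
\begin{equation}
\mu=\ln\frac1h-\mathbf b^T\Delta(1-\Delta M\Delta)^{-1}\Delta\mathbf b.
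\end{equation}
The last term is analytic in $\epsilon$ for $|\epsilon|<1$. Expanding the inverse and collecting powers of $\epsilon$, we find the series (\ref{Ring}), with
\begin{equation}
\mu_Nr^{2N}=\sum_{j\ge1}\ \sum_{n_1+\dots+n_j=N}b_{n_1}M_{n_1n_2}\cdots M_{n_{j-1}n_j}b_{n_j}. \label{MuN}
\end{equation}
This sum is finite, and $r$ cancels between the two sides. The first coefficients are $\mu_1=c_1^2$ and $\mu_2=2c_2^2+c_1^2(1+c_2-c_1^2/2)$.

To bound $\mu_N$, take a Hilbert space with orthonormal basis $e_{n,k}$, $1\le k\le n$. Define an operator $T$ by $Te_{n,k}=e_{n,k+1}$ for $k<n$, and $Te_{n,n}=\sum_jM_{nj}e_{j,1}$. It maps the span of the vectors with $k<n$ isometrically onto the span of those with $k>1$. It maps the span of those with $k=n$ into the span of those with $k=1$, with norm at most $1$. Hence $\|T\|\le1$. A passage through the block $n$ takes $n$ steps, so Eq.~(\ref{MuN}) is the scalar product of $\sum_nb_ne_{n,n}$ with $T^{N-1}\sum_nb_ne_{n,1}$. Therefore $|\mu_N|r^{2N}\le|\mathbf b|^2\le2\ln(1/r)$, which completes the proof.

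\section{Derivation of Equations (\ref{OmegaContact})--(\ref{rContact})}
\label{AppContact}

The points $z_\pm=\lambda e^{\pm\ell}=1\pm\sqrt{1-\lambda^2}$ are mirror images both in the circle $|z|=\lambda$ and in the line $\re z=1$. In the upper half plane we define a bipolar coordinate $w$ by
\begin{equation}
Z=\frac{z-z_+}{z-z_-}=e^{\ell+2isw},\qquad 0<\eta\equiv2s\re w<\pi .
\end{equation}
The arc $EA$ lies on $\im w=0$, the side $CB$ on $\im w=\pi/2$, and the side $AB$ on $\eta=\pi$. On the ray $\arg z=\alpha$, which carries the side $EC$,
\begin{equation}
\cot\eta=\frac{|z|+\lambda^2/|z|-2\cos\alpha}{2\sqrt{1-\lambda^2}\,\sin\alpha}.
\end{equation}
The angle $\eta$ is thus largest on this ray at the point $E$, where it takes the value
\begin{equation}
\eta_E=\pi-\chi=2\arg\sin\frac{\alpha+i\ell}{2}, \label{EtaE}
\end{equation}
with $\chi$ as in Eq.~(\ref{EpsContact}). It follows that the image of $\W$ contains the whole rectangle $\eta_E<\eta<\pi$, $0<\im w<\pi/2$.

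We attach to this image the half strip $\eta\ge\pi$, $0<\im w<\pi/2$, and call the union $\W_\infty$. Let $w(u)$ map the half strip $\re u>0$, $0<\im u<\pi/2$ conformally onto $\W_\infty$, with $0$, $i\pi/2$ and $\infty$ going to $E$, $C$ and $\infty$. By Schwarz reflection, $e^{-2w}$ is an analytic function of $t=e^{-2u}$ near $t=0$, with a positive derivative there. Hence $w=u+w_0+\Or(e^{-2u})$ for some real $w_0$. We set $\omega=e^{-2(w-w_0)}$, and
\begin{equation}
r=e^{2w_0-\eta_E/s},\qquad h=e^{2w_0-\pi/s}. \label{rh}
\end{equation}
Then $h/r=e^{-\chi/s}$, which is Eq.~(\ref{EpsContact}).

The half strip $\eta>\eta_E$ lies in $\W_\infty$. Therefore $t=F(\omega)$ maps the lower half of the disk $|\omega|<r$ one-to-one into the lower half of the unit disk, and is real on the diameter. By reflection, $F$ is of the type (\ref{DefF}). The image of $\W$ is one half of the ring between $F(|\omega|=h)$ and the unit circle. This time it is the side $AB$ that goes to the inner boundary, so $\mu=\pi m$.

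To determine $F$, consider the Schwarzian derivative $S(u)=Z'''/Z'-\frac32(Z''/Z')^2$. Each side of the half strip is mapped by $Z$ into a circle or a line, so $S$ is real on the three sides. It extends by reflection to an even function of period $i\pi$. It is regular at $u=0$, because the angle at $E$ is a right angle. The angle at $C$ is $(1-2\nu)\pi/2$, so $z-C$ equals $(u-i\pi/2)^{1-2\nu}$ times a nonvanishing analytic function. This produces a double pole of $S$, with coefficient $2\nu(1-\nu)$ and, by parity, no residue. Finally, $S\to2s^2$ as $\re u\to\pm\infty$. Liouville's theorem now gives
\begin{equation}
S(u)=2s^2-\frac{2\nu(1-\nu)}{\cosh^2u}.
\end{equation}
Consequently $Z$ is a ratio of two solutions of $Y''+\frac12SY=0$.

Put $Y=e^{\pm isu}H(v)$, with $v=1/(1+e^{2u})=t/(1+t)$. The equation becomes
\begin{equation}
v(1-v)H''+(1\mp is-2v)H'-\nu(1-\nu)H=0,
\end{equation}
whose solutions equal to $1$ at $v=0$ are the functions $H_\pm$ of Eq.~(\ref{OmegaContact}). Thus $Z$ is a M\"obius transform of $e^{2isu}H_+/H_-$. Its behavior $Z\sim e^{\ell+2is(u+w_0)}$ as $u\to+\infty$ forces this transform to be multiplication by $e^{\ell+2isw_0}$. Hence
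\begin{equation}
w=u+w_0+\frac{1}{2is}\ln\frac{H_+}{H_-}, \label{wu}
\end{equation}
which is Eq.~(\ref{OmegaContact}).

For real $u\ge0$ we have $0<v\le1/2$ and $H_-=\overline{H_+}$. The hypergeometric series shows that $|H_+-1|<1$ there, so the logarithm in Eq.~(\ref{wu}) is $2i\arg H_+$, with the principal branch. At $u=0$ we have $w=\eta_E/(2s)$, and Eq.~(\ref{rh}) gives
\begin{equation}
\ln\frac1r=\frac2s\,a(s),\qquad a(s)\equiv\arg H_+\big|_{v=1/2}. \label{rArg}
\end{equation}
Bailey's formula [Eq.~(15.4.30) of Ref.~\cite{dlmf}] states that
\begin{equation}
{}_2F_1\big(\nu,1-\nu;c;\tfrac12\big)=\frac{2^{1-c}\sqrt\pi\,\Gamma(c)}{\Gamma\big(\frac{c+\nu}{2}\big)\,\Gamma\big(\frac{c+1-\nu}{2}\big)} .
\end{equation}
Taking all arguments continuous in $s$ and zero at $s=0$, we deduce that
\begin{equation}
a(s)=s\ln2+\arg\Gamma\Big(\frac{1+\nu+is}{2}\Big)+\arg\Gamma\Big(\frac{2-\nu+is}{2}\Big)-\arg\Gamma(1+is). \label{aGamma}
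\end{equation}
By the reflection formula and Eq.~(\ref{EtaE}), the third term equals $\arg\Gamma\big(\frac{\nu+is}{2}\big)+\eta_E/2$. The duplication formula then yields
\begin{equation}
a(s)=\frac{\eta_E}{2}+\arg\frac{\Gamma(\nu+is)}{\Gamma(1+is)}. \label{aSimple}
\end{equation}
Therefore
\begin{equation}
s\ln\frac1h=\chi+2a(s)=\pi+2\arg\frac{\Gamma(\nu+is)}{\Gamma(1+is)}=2\Theta,
\end{equation}
which is Eq.~(\ref{hContact}).

It remains to bound $r$. We differentiate Eq.~(\ref{aGamma}), and use the identities
\begin{equation}
\psi(1+is)=\ln2+\tfrac12\psi\big(\tfrac{1+is}{2}\big)+\tfrac12\psi\big(\tfrac{2+is}{2}\big),\qquad
\psi(z_2)-\psi(z_1)=\int_0^\infty\frac{e^{-z_1\tau}-e^{-z_2\tau}}{1-e^{-\tau}}\,d\tau,
\end{equation}
the second being valid for $\re z_1,\re z_2>0$. This gives
\begin{equation}
a'(s)=\int_0^\infty\cos(s\tau)\,\frac{(1-e^{-\nu\tau})(1-e^{-(1-\nu)\tau})}{2\sinh\tau}\,d\tau .
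\end{equation}
The factor multiplying the cosine is positive, so $a'(s)\le a'(0)$, and Eq.~(\ref{rArg}) implies $\ln(1/r)\le2a'(0)$. By Eqs.~(\ref{EtaE}) and (\ref{aSimple}), $2a'(0)=\pi\cot(\alpha/2)+2\psi(\nu)+2\gamma$. This proves Eq.~(\ref{rContact}).

\end{document}
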